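\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.12in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\biRic}{\operatorname{biRic}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tg}{\widetilde g}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\diver}{div}
\allowdisplaybreaks[1]
\title[The sharp threshold for finite $\delta$-index]
      {The sharp threshold for minimal hypersurfaces of finite $\delta$-index}
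\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C21, 58J50}
\keywords{Minimal hypersurface, delta-stability, Morse index, total curvature, catenoid, mu-bubble}

\begin{document}
\begin{abstract}
We prove that a complete, connected, two-sided minimal immersion
$M^n\to\R^{n+1}$, $n=3,4$, with finite $\delta$-index has finite total
curvature whenever $\delta\geq(n-2)/n$. The range is optimal: for every
smaller $\delta$ there are properly embedded $\delta$-stable examples of
infinite total curvature. Under Euclidean volume growth we obtain the
corresponding result in every dimension, with the optimal range of
$\delta$ for all $n\geq4$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper, $X:M^n\to\R^{n+1}$ is a two-sided minimal immersion
of a complete connected manifold without boundary, $n\geq3$, and $A$ is
its second fundamental form. Given $\delta>0$, consider
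\[
 Q_\delta(f)=\int_M\bigl(|\nabla f|^2-\delta|A|^2f^2\bigr),
 \qquad f\in\Cc(M).
\]
The index of this form is the \emph{$\delta$-index} $\ind_\delta(M)$;
for $\delta=1$ it is the Morse index. An open set is
\emph{$\delta$-stable} if $Q_\delta\geq0$ on the functions supported in
it. We say that $M$ has \emph{Euclidean volume growth} if its intrinsic
balls about some point satisfy $\Vol(B_R(p))\leq CR^n$.

Finite total curvature implies finite Morse index. Tysk \cite{Tysk}
obtained the converse for $n\leq6$ under an extrinsic volume bound.
That bound was removed for $n=3,4,5$ by the work of Chodosh--Li
\cite{CL}, Chodosh--Li--Minter--Stryker \cite{CLMS}, and Mazet
\cite{Mazet}. Ranieri \cite[Theorem~1.2]{Ran} recently showed that, for
$n=3,4$, finite $\delta$-index already implies finite total curvature
when $\delta>((n-1)/n)^2$.

For globally $\delta$-stable hypersurfaces the relevant constant is
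$(n-2)/n$, at which the catenoid is $\delta$-stable \cite{TZ}.
Hong--Li--Wang \cite{HLW} developed a regularity theory strictly above
this constant, and for $n=3,4$ the Bernstein theorem holds in the same
open range \cite[Theorem~1.1]{Ran}. Our main result is that the finite
index theorem holds down to the catenoid constant and, unlike the
Bernstein theorem, at that constant as well.

\begin{theorem}\label{thm:index}
Let $n\in\{3,4\}$ and
\[
 \delta\geq\frac{n-2}{n}.
\]
For a complete, connected, two-sided minimal immersion
$X:M^n\to\R^{n+1}$, the following are equivalent:
\begin{enumerate}
 \item[i)] $\ind_\delta(M)<\infty$;
 \item[ii)] $\ind_1(M)<\infty$;
 \item[iii)] $\int_M|A|^n<\infty$.
\end{enumerate}
When they hold, $X$ is proper, its intrinsic and extrinsic volume growth
are Euclidean, $|X||A|\to0$ at infinity, and $\ind_\tau(M)<\infty$ for
all $\tau>0$.
\end{theorem}

Thus the ranges $\delta>4/9$ and $\delta>9/16$ of \cite{Ran} become
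$\delta\geq1/3$ and $\delta\geq1/2$. They cannot be enlarged, even for
embedded hypersurfaces of $\delta$-index zero.

\begin{theorem}\label{thm:examples}
Let $n\geq3$ and $0<\delta<(n-2)/n$. There is a connected, properly
embedded, $\delta$-stable minimal hypersurface $M^n\subset\R^{n+1}$ with
$\ind_1(M)=\infty$ and $\int_M|A|^n=\infty$. If $n\geq4$, it can be
chosen with Euclidean volume growth.
\end{theorem}

The hypersurfaces in Theorem~\ref{thm:examples} are the periodic ones
constructed by Kaabachi--Pacard \cite{KP} and Pacard \cite{Pac}; what we
prove is their $\delta$-stability.

The restriction $n\leq4$ enters the proof of Theorem~\ref{thm:index}
only through a volume estimate. The rest of the argument gives the
following extension of Tysk's theorem.

\begin{theorem}\label{thm:growth}
Let $n\geq3$, and suppose that
\begin{equation}\label{eq:range}
 \delta\geq\frac{n-2}{n}
 \qquad\text{and}\qquad
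 \delta>\frac{(n-2)^2}{4(n-1)}.
\end{equation}
A complete, connected, two-sided minimal immersion $M^n\to\R^{n+1}$ has
finite total curvature if and only if it has finite $\delta$-index and
Euclidean volume growth. For $n\geq4$, this equivalence is false for
every $\delta>0$ which does not satisfy \eqref{eq:range}.
\end{theorem}

When both inequalities in \eqref{eq:range} are strict, the equivalence
can also be derived from the curvature estimate
\cite[Corollary~1.5]{HLW}. That estimate fails at the endpoint
$\delta=(n-2)/n$, which \eqref{eq:range} allows for $n=3,4,5$. We do not
know whether the volume hypothesis can be dropped throughout
\eqref{eq:range} when $n\geq5$.

As in \cite{Ran}, we pass from cohomology to volume growth and then to
curvature decay. The first and last steps need new arguments.

Proposition~\ref{prop:cohomology} shows, in every dimension, that
$(n-2)/n$-stability outside a compact set forces
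$\dim H_c^1(M;\R)<\infty$. The earlier threshold $((n-1)/n)^2$ comes from
testing stability with the norm of a harmonic one-form $\omega$
\cite{LW,Fu,Ran}. We use the power $|\omega|^{(n-2)/(n-1)}$, as
Cheng--Zhou \cite{CZ} did under global stability and a curvature growth
condition; see \cite{CMMR,HW,MP} for related results on ends. This power
need not be square integrable. For $n\geq4$ we control its growth with an
extrinsic superharmonic function. For $n=3$ we work on a compact
$\mu$-bubble, whose minimizing property gives a trace inequality that
absorbs the boundary term in Bochner's formula.

Proposition~\ref{prop:curvature} bounds $|X||A|$. At the endpoint, small
catenoids rule out any local curvature estimate, and the
Schoen--Simon--Yau argument \cite{SSY} controls only the defect in
Simons' inequality. By a theorem of Tam--Zhou \cite{TZ}, this defect
vanishes only on hyperplanes and catenoids. Finite-dimensional cohomology
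prevents catenoids from forming at infinity. In a blow-up of least
density, the defect therefore controls the regions where curvature
concentrates, and the Fefferman--Phong inequality controls the rest.

Integrals are taken on the abstract manifold with respect to the induced
measure. We put
\[
 \alpha=\frac{n-2}{n},\qquad L=\Delta+\alpha|A|^2,\qquad
 D_s(z)=X^{-1}\bigl(B_s^{\R^{n+1}}(z)\bigr),
\]
and $\omega_n$ is the volume of the unit $n$-ball. The Sobolev and
isoperimetric inequalities on $M$ are those of Michael--Simon \cite{MS}.

Section~2 treats cohomology and volume growth, and Section~3 proves the
curvature estimate. The equivalences are proved in Section~4, and their
optimality in Section~5.

\section{Compactly supported cohomology and volume growth}

In this section $M$ is $\alpha$-stable outside a compact set.

\begin{lemma}\label{lem:supersolution}
There are a compact set $K$ and a smooth function $u>0$ on $M$ such that
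$W=-Lu/u$ is positive on $M\setminus K$.
\end{lemma}

\begin{proof}
By \cite[Theorem~1]{FCS}, there is a positive solution of $Lu_0=0$
outside a compact set. Let $K'$ be a nonempty compact smooth domain
containing this set in its interior. Every component of $M\setminus K'$
has nonempty boundary, so $-u_0^{-2}\diver(u_0^2\nabla\,\cdot\,)$ has a
positive Dirichlet Green operator $G$ there. Let $\{\chi_i\}$ be a
partition of unity on $M\setminus K'$ with compact supports. If $c_i>0$
decrease fast enough, $u=u_0(1+\sum c_iG\chi_i)$ is smooth and
$Lu=-u_0\sum c_i\chi_i<0$. Modify $u$ on a compact neighborhood $K$ of
$K'$ to make it smooth and positive on $M$.
\end{proof}

We shall use Gromov's $\mu$-bubbles twice, in the following form
\cite[Section~3]{CLsoap}. Let $n\leq7$, fix any metric on $M$, and let
$w>0$ be smooth. Let $\varrho$ be a smooth proper function, bounded
below, with regular values $a<b$. Let $h$ be smooth on
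$\{a<\varrho<b\}$, with $h\to+\infty$ as $\varrho\to a$ and $h\to-\infty$
as $\varrho\to b$. Put $\Omega_0=\{\varrho\leq(a+b)/2\}$. Then
\begin{equation}\label{eq:bubble}
 \int_{\partial^*\Omega}w-\int_M(\chi_\Omega-\chi_{\Omega_0})hw
\end{equation}
has a minimizer among the sets of finite perimeter which agree with
$\Omega_0$ outside a compact subset of $\{a<\varrho<b\}$. It is a compact
smooth domain, and on its boundary
\begin{equation}\label{eq:first-variation}
 H+\nu(\log w)=h,
\end{equation}
where $\nu$ is the outer normal and $H=\diver_{\partial\Omega}\nu$. The
barrier argument is local at each edge, so the band need not be
connected.

\begin{proposition}\label{prop:cohomology}
Let $n\geq3$. If $M$ is $\alpha$-stable outside a compact set, then
$\dim H_c^1(M;\R)<\infty$.
\end{proposition}

\begin{proof}
Put $\beta=(n-2)/(n-1)$, and call a one-form harmonic if it is closed and
coclosed. For such a form $\omega$ and $\lambda>0$, let
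$\sigma=(|\omega|^2+\lambda)^{1/2}$. We have
$\Ric=-A^2\geq-\frac{n-1}{n}|A|^2$, and the refined Kato inequality gives
$|\nabla\omega|^2\geq\frac n{n-1}|\nabla\sigma|^2$. By Bochner's formula,
\[
 \sigma\Delta\sigma\geq\frac1{n-1}|\nabla\sigma|^2
 -\frac{n-1}{n}|A|^2\sigma^2 .
\]
Hence $f=\sigma^\beta$ satisfies $Lf\geq0$. With $u,W,K$ as in
Lemma~\ref{lem:supersolution},
\begin{equation}\label{eq:quotient}
 \diver\bigl(u^2\nabla(f/u)\bigr)=uLf-fLu\geq Wuf .
\end{equation}

Fix compact smooth domains with
$K\subset\operatorname{int}K_1\subset K_1\subset\operatorname{int}K_2$,
and a cutoff $\theta$ which vanishes near $K$ and equals one outside
$K_1$. Consider a vector space $\mathcal H$ of harmonic forms on a domain
$\Omega\supset K_2$, all of which satisfy
\begin{equation}\label{eq:local-control}
 \int_\Omega W\theta^2|\omega|^{2\beta}
 \leq2\int_{K_1}|\nabla\theta|^2|\omega|^{2\beta}.
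\end{equation}
We claim that $\dim\mathcal H\leq N$, with $N$ independent of $\Omega$.
Since $2\beta\geq1$, \eqref{eq:local-control} shows that
$\|\omega\|_{L^{2\beta}(K_1)}$ is a norm on $\mathcal H$, and that its
unit ball is bounded in $L^{2\beta}(K_2)$ by a fixed constant. By interior
estimates, this unit ball lies in a fixed compact subset of
$L^{2\beta}(K_1)$. Riesz's lemma gives $d$ unit vectors at mutual distance
at least one in any normed space of dimension $d$. The claim follows.

\smallskip
\emph{The case $n\geq4$.} Assume that $X(p)=0$, and let $\xi$ be a smooth
closed one-form with compact support. On a smooth compact exhaustion of
$M$, solve $\Delta v_j=\diver\xi$ with zero boundary values, and extend
$v_j$ by zero. The forms $dv_j$ are orthogonal projections of $\xi$ onto
increasing subspaces of $L^2$. By the Sobolev inequality, $v_j\to v$ in
$L^{2n/(n-2)}$ and $dv_j\to dv$ in $L^2$. The form $\omega=\xi-dv$ is
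harmonic, lies in $L^2$, and depends linearly on $\xi$.

If $\omega=0$, then $v$ is locally constant outside a compact smooth
domain. Unbounded complementary components have infinite volume, so $v$
has compact support and $[\xi]=0$. It therefore suffices to prove
\eqref{eq:local-control} for these forms, with $\Omega=M$.

Test the equation with $v_j(v_j^2+\lambda)^{-1/4}$ and let
$\lambda\downarrow0$. This gives
\begin{equation}\label{eq:weighted-energy}
 \int_{\{v_j\neq0\}}|\nabla v_j|^2|v_j|^{-1/2}
 \leq2\int_M|\diver\xi|\,|v_j|^{1/2}\leq C .
\end{equation}
Next, let $\Phi=(R^2+|X|^2)^{-(n-2)/2}$ with $R\geq1$. From
$\Delta|X|^2=2n$ and $|\nabla|X|^2|\leq2|X|$ we obtain
\[
 -\Delta\Phi\geq n(n-2)R^2(R^2+|X|^2)^{-(n+2)/2}.
\]
The compactly supported function $|v_j|$ satisfies
$\Delta|v_j|\geq-|\diver\xi|$ in distributions on $M$. Pairing with
$\Phi$ yields $R^{-n}\int_{B_R(p)}|v_j|\leq CR^{2-n}$. Together with
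\eqref{eq:weighted-energy} and H\"older's inequality, this gives
\[
 \int_{B_R(p)}|\nabla v_j|^{4/3}
 \leq C\Bigl(\int_{B_R(p)}|v_j|\Bigr)^{1/3}\leq CR^{2/3}.
\]
The constants do not depend on $j$ or $R$. Since $4/3\leq2\beta<2$ and
$\omega\in L^2$, it follows that
$\int_{B_R(p)}|\omega|^{2\beta}\leq CR^{2/3}$.

Let $\eta=\theta\chi_R$, where $\chi_R$ is a cutoff between $B_R(p)$ and
$B_{2R}(p)$ with $|\nabla\chi_R|\leq2/R$. Multiply \eqref{eq:quotient} by
$\eta^2f/u$ and integrate:
\[
 \int_Mu^2|\nabla(\eta f/u)|^2+\int_MW\eta^2f^2
 \leq\int_Mf^2|\nabla\eta|^2 .
\]
Discard the first term, let $\lambda\downarrow0$, and then let
$R\to\infty$. We obtain \eqref{eq:local-control}.

\smallskip
\emph{The case $n=3$.} Let $\varrho\geq0$ be smooth and proper with
$|\nabla\varrho|\leq1$, and let $a>\max_{K_2}\varrho$ be a regular value.
For a regular value $b>a+2$, choose $h$ to be a smooth nonincreasing
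function of $\varrho$ such that
\[
 h\to+\infty\ \text{ as }\varrho\downarrow a,\qquad
 h=0\ \text{ at }\varrho=a+1,\qquad
 h=-\frac2{b-\varrho}\ \text{ for }\varrho\geq a+2 .
\]
If $b$ is large, the slope on $[a+1,a+2]$ can be made smaller than the
minimum of $W$ on $\{a+1\leq\varrho\leq a+2\}$. The function
$h_-=\max\{-h,0\}$, extended by zero to $\{\varrho\leq a\}$, then
satisfies
\begin{equation}\label{eq:h-minus}
 |\nabla h_-|\leq\tfrac12h_-^2+W\qquad\text{on }\{\varrho<b\}\setminus K.
\end{equation}
Let $\Omega$ minimize \eqref{eq:bubble} for the induced metric and
$w=u^2$.

Suppose that $\zeta\geq0$ is Lipschitz on $\Omega$ and vanishes on
$\{\varrho\leq a+1\}$. For almost every $t>0$, comparison with
$\Omega\cap\{\zeta\leq t\}$ gives
\[
 \int_{\partial\Omega\cap\{\zeta>t\}}u^2
 \leq\int_{\Omega\cap\{\zeta=t\}}u^2+\int_{\Omega\cap\{\zeta>t\}}hu^2 .
\]
Integrating in $t$ and using the coarea formula, we get the trace
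inequality
\begin{equation}\label{eq:trace}
 \int_{\partial\Omega}\zeta u^2
 \leq\int_\Omega\bigl(|\nabla\zeta|-h_-\zeta\bigr)u^2 .
\end{equation}

Let $\omega$ be a harmonic form on $\Omega$ whose tangential part
vanishes on $\partial\Omega$. Near a boundary point it is the
differential of a harmonic function which is constant on the boundary, so
$\nu(|\omega|^2)=-2H|\omega|^2$. As $f=(|\omega|^2+\lambda)^{1/4}$,
equation \eqref{eq:first-variation} yields
\[
 f^2\,\nu\bigl(\log(f/u)\bigr)
 =-\frac12hf^2+\frac{H\lambda}{2(|\omega|^2+\lambda)^{1/2}}
 \leq\frac12h_-f^2+\frac12|H|\sqrt\lambda .
\]
Put $F=\theta f/u$. Multiplying \eqref{eq:quotient} by $\theta^2f/u$ and
integrating over $\Omega$, we find
\begin{equation}\label{eq:reilly}
 \int_\Omega u^2\bigl(|\nabla F|^2+WF^2\bigr)
 \leq\int_{K_1}f^2|\nabla\theta|^2
 +\frac12\int_{\partial\Omega}h_-F^2u^2+O(\sqrt\lambda).
\end{equation}
Now apply \eqref{eq:trace} to $\zeta=h_-F^2$, and use
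$h_-F|\nabla F|\leq|\nabla F|^2+\frac14h_-^2F^2$ and \eqref{eq:h-minus}:
\begin{align*}
 \frac12\int_{\partial\Omega}h_-F^2u^2
 &\leq\int_\Omega u^2\Bigl(h_-F|\nabla F|
   +\frac12\bigl(|\nabla h_-|-h_-^2\bigr)F^2\Bigr)\\
 &\leq\int_\Omega u^2\Bigl(|\nabla F|^2+\frac12WF^2\Bigr).
\end{align*}
Insert this in \eqref{eq:reilly} and let $\lambda\downarrow0$. The result
is \eqref{eq:local-control}.

By Hodge theory \cite[Section~2.6]{Schwarz}, the space of these forms is
isomorphic to
$H^1(\Omega,\partial\Omega;\R)\cong H_c^1(\operatorname{int}\Omega;\R)$,
whose dimension is therefore at most $N$. Any finitely many classes in
$H_c^1(M;\R)$ have representatives supported in $\{\varrho<a\}$ when $a$
is large. Hence $\dim H_c^1(M;\R)\leq N$.
\end{proof}

The next estimate is stated in \cite[Proposition~3.3]{Ran} for
$\delta>\alpha$ and under a cohomological hypothesis. Its proof, which
builds on \cite{CLA,CLMS,HLW}, also works at the endpoint. We go through
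it to verify the constants.

\begin{proposition}\label{prop:volume}
Let $n\in\{3,4\}$. If $M$ is $\alpha$-stable outside a compact set, then
it has Euclidean volume growth.
\end{proposition}

\begin{proof}
Translate so that $0\notin X(M)$, and set $r=|X|$, $\tg=r^{-2}g$, and
$s=|\nabla r|^2\leq1$. For every $n$ and $\delta$ one has
\cite[Proposition~5.3]{HLW}
\begin{equation}\label{eq:conformal}
 \begin{gathered}
 Q_\delta(r^{-(n-2)/2}\phi)
 =\int_M\bigl(|d\phi|_{\tg}^2-P_\delta\phi^2\bigr)\,d\mu_{\tg},\\
 P_\delta=\delta r^2|A|^2-\frac{n(n-2)}2+\frac{n^2-4}{4}s .
 \end{gathered}
\end{equation}
Thus $\widetilde u=r^{(n-2)/2}u$ satisfies
$-\Delta_{\tg}\widetilde u\geq P_\alpha\widetilde u$ outside $K$. The
bi-Ricci curvature
$\widetilde\biRic(e,\nu)=\widetilde\Ric(e,e)+\widetilde\Ric(\nu,\nu)
-\widetilde{\operatorname{Sec}}(e,\nu)$ of a $\tg$-orthonormal pair obeys
\[
 \widetilde\biRic\geq n+3-5s-c_nr^2|A|^2,\qquad
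 c_3=\tfrac12,\quad c_4=\tfrac56 .
\]
For $n=3$ both sides equal half the scalar curvature, and for $n=4$ this
is \cite[Proposition~5.5]{HLW}. No stability is involved. Since
$\frac53\alpha\geq c_n$, the quantity
$\frac53P_\alpha+\widetilde\biRic$ is at least $\frac72-\frac{35}{12}s$
for $n=3$ and at least $\frac13$ for $n=4$. In both cases
\begin{equation}\label{eq:biric}
 \tfrac53P_\alpha+\widetilde\biRic\geq\tfrac13 .
\end{equation}

Let $d=d_M(p,\cdot)+r(p)$. As $r\leq d$, the function $\log d$ is
$1$-Lipschitz for $\tg$. Choose a smooth $\varrho$ with
$|\varrho-\log d|\leq1$ and $|d\varrho|_{\tg}\leq2$. For large $R$, take
regular values $a\in[\log R+2,\log R+3]$ and $b\in[a+22,a+23]$. Then
$K\cup B_R(p)\subset\{\varrho<a\}$, and $r\leq CR$ on $\{\varrho<b\}$.
Because $22>4\sqrt3\,\pi$, the function
$h=3^{-1/2}\cot\bigl(\pi(\varrho-a)/(b-a)\bigr)$ satisfies
$2|dh|_{\tg}\leq\frac13+h^2$.

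Let $\Omega$ minimize \eqref{eq:bubble} for $\tg$ and
$w=\widetilde u^{\,k}$, with $k=5/3$. Let $\Sigma$ be a component of
$\partial\Omega$, with second fundamental form $\II$; all quantities on
$\Sigma$ refer to $\tg$. For $0<k\leq2$, the second variation with normal
speed $\widetilde u^{-k/2}\phi$ gives
\[
 \frac4{4-k}\int_\Sigma|\nabla\phi|^2\geq
 \int_\Sigma\Bigl(-k\frac{\Delta_{\tg}\widetilde u}{\widetilde u}
 +|\II|^2+\widetilde\Ric(\nu,\nu)-\frac{H^2}2+\frac{h^2}2+\nu(h)\Bigr)\phi^2;
\]
see the proof of \cite[Proposition~3.3]{Ran}. For a unit vector $e$
tangent to $\Sigma$, put $y=H-\II(e,e)$. By the Gauss equation,
\begin{align*}
 |\II|^2+\widetilde\Ric(\nu,\nu)+\Ric_\Sigma(e,e)-\widetilde\biRic(e,\nu)
 &=|\II|^2-|\II e|^2+H\,\II(e,e)\\
 &\geq\frac{y^2}{n-2}+H^2-Hy\geq\frac{H^2}2 .
\end{align*}
Let $\lambda_\Sigma$ be the least eigenvalue of $\Ric_\Sigma$. Using
\eqref{eq:biric} and $4/(4-k)<2$, we conclude that
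$-2\Delta_\Sigma+\lambda_\Sigma\geq1/6$ as a quadratic form. If $n=3$,
the Gauss--Bonnet theorem gives $\Vol_{\tg}(\Sigma)\leq24\pi$. If $n=4$,
we use Antonelli--Xu \cite[Theorem~1 and Remark~1]{AX}: a closed
connected three-manifold with
$-2\Delta_\Sigma+\lambda_\Sigma\geq2\kappa>0$ has volume at most
$\kappa^{-3/2}|\Sph^3|$. In either case the $g$-area of $\Sigma$ is at
most $CR^{n-1}$.

Let $U$ be the union of the component of $\Omega$ containing $B_R(p)$ and
the bounded components of its complement. Its boundary consists of
components $\Sigma_1,\dots,\Sigma_m$ of $\partial\Omega$. In a thin collar
of $\Sigma_i$, let $\xi_i$ be the differential of a function which passes
from zero outside $U$ to one inside. If $\sum c_i\xi_i=dv$ with
$v\in\Cc(M)$, then away from the collars $v$ is constant in $U$ and zero
outside. So all $c_i$ are equal, and $m\leq1+\dim H_c^1(M;\R)$. By
Proposition~\ref{prop:cohomology}, $m$ is bounded independently of $R$.
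The isoperimetric inequality now gives
$\Vol(B_R(p))\leq\Vol(U)\leq CR^n$.
\end{proof}

\section{A curvature estimate at the catenoid threshold}

In this section $n\geq3$, the coefficient $\delta$ satisfies
\eqref{eq:range}, and $M$ has Euclidean volume growth and is
$\delta$-stable outside a compact set. By Florit-Simon
\cite[Theorem~1.1]{FS}, intrinsic Euclidean volume growth implies
properness and extrinsic Euclidean volume growth. The monotonicity
formula then gives $\Lambda<\infty$ with
\begin{equation}\label{eq:density}
 \Vol(D_s(z))\leq\Lambda s^n\qquad(z\in\R^{n+1},\ s>0).
\end{equation}
This bound is invariant under translations and dilations of $X$. The
first two lemmas use no other property of $X$.

For $\lambda>0$, put $\sigma=(|A|^2+\lambda)^{1/2}$. Simons' identity
$\frac12\Delta|A|^2=|\nabla A|^2-|A|^4$ and the inequality
$|\nabla A|^2\geq(1+\frac2n)|\nabla|A||^2$ of \cite{SSY} give, for
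$\gamma\geq\alpha$,
\begin{equation}\label{eq:simons}
 \Delta\sigma^\gamma+\gamma|A|^2\sigma^\gamma
 \geq\gamma\sigma^{\gamma-2}
 \bigl(|\nabla A|^2-(2-\gamma)|\nabla\sigma|^2\bigr)\geq0 .
\end{equation}
We write $\psi=|A|^\alpha$ and $\psi_\lambda=\sigma^\alpha$, and define
the \emph{defect} by
\[
 E=\alpha|A|^{2\alpha-2}
 \Bigl(|\nabla A|^2-\bigl(1+\tfrac2n\bigr)|\nabla|A||^2\Bigr)\geq0
\]
where $A\neq0$, and $E=0$ elsewhere. For a smooth function $f$ and a
compactly supported Lipschitz function $\phi$, integration by parts gives
\begin{equation}\label{eq:product}
 Q_\tau(f\phi)=\int_Mf^2|\nabla\phi|^2
 -\int_Mf\bigl(\Delta f+\tau|A|^2f\bigr)\phi^2 .
\end{equation}

\begin{lemma}\label{lem:integral}
If $D_{4s}(z)$ is $\alpha$-stable, then, with $C=C(n,\Lambda)$,
\begin{align}
 \int_{D_{3s}(z)}E&\leq Cs^{-2}\int_{D_{4s}(z)}\psi^2,\label{eq:defect}\\
 \int_{D_s(z)}|A|^{2+\alpha}&\leq Cs^{n-2-\alpha}.\label{eq:higher}
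\end{align}
\end{lemma}

\begin{proof}
Use \eqref{eq:product} with $\tau=\alpha$ and $f=\psi_\lambda+c$, where
$c\geq0$ is a constant. Since $L\psi_\lambda\geq0$, we have
$fLf\geq\psi_\lambda L\psi_\lambda+\alpha c|A|^2\psi_\lambda$. Stability,
\eqref{eq:simons}, and Fatou's lemma give
\[
 \int_M\bigl(E+\alpha c|A|^{2+\alpha}\bigr)\phi^2
 \leq\int_M(\psi+c)^2|\nabla\phi|^2
\]
for $\phi$ supported in $D_{4s}(z)$. The choice $c=0$ proves
\eqref{eq:defect}. Stability and \eqref{eq:density} also give
$\int_{D_{2s}(z)}|A|^2\leq Cs^{n-2}$, so
$\int_{D_{2s}(z)}\psi^2\leq Cs^{n-2\alpha}$ by H\"older's inequality.
Taking $c=s^{-\alpha}$ and a cutoff in $D_{2s}(z)$ proves
\eqref{eq:higher}.
\end{proof}

The next lemma is the Fefferman--Phong inequality \cite{Fef} on $M$. We
adapt the proof of Chiarenza--Frasca \cite{CF}.

\begin{lemma}\label{lem:fp}
Let $p>1$, and let $V\geq0$ be bounded and measurable, with
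$\int_{D_s(z)}V^p\leq\eta^ps^{n-2p}$ for all $z$ and $s$. Then every
compactly supported Lipschitz function $f$ satisfies
\[
 \int_MVf^2\leq C(n,p,\Lambda)\,\eta\int_M|\nabla f|^2 .
\]
\end{lemma}

\begin{proof}
Set $\mathcal Mv(x)=\sup_{s>0}s^{-n}\int_{D_s(X(x))}|v|$. By
\eqref{eq:density} and the Vitali covering lemma, $\mathcal M$ is of weak
type $(1,1)$. Consequently,
\begin{equation}\label{eq:kolmogorov}
 \int_{D_s(z)}(\mathcal Mv)^{1/p}\leq Cs^{n(1-1/p)}\|v\|_{L^1}^{1/p}.
\end{equation}
The function $w=(\mathcal M(V^p))^{1/p}$ is bounded, and $V\leq Cw$ at
the Lebesgue points of $V^p$. Fix $y\in M$, write $D_s=D_s(X(y))$, and put
$m_s=\sup_{t\geq s}t^{-n}\int_{D_t}V^p$. On $D_s$ we have
$w^p\leq\mathcal M(V^p\chi_{D_{2s}})+2^nm_s$. Hence
\eqref{eq:kolmogorov} gives
\[
 s^{-n}\int_{D_s}w\leq Cm_s^{1/p}\leq C\min\{w(y),\eta s^{-2}\}.
\]
It follows that
\begin{equation}\label{eq:potential}
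 \int_M\frac{w}{|X-X(y)|^{n-1}}
 =(n-1)\int_0^\infty\Bigl(s^{-n}\int_{D_s}w\Bigr)ds
 \leq C\sqrt{\eta\,w(y)} .
\end{equation}
By minimality, the field $(X-z)^T/|X-z|^n$ has nonnegative divergence
away from $X^{-1}(z)$. Integrating it against $\nabla(f^2)$, with
$z=X(x)$, gives
\[
 n\omega_nf(x)^2\leq2\int_M\frac{|f||\nabla f|}{|X-X(x)|^{n-1}} .
\]
Multiply by $w(x)$, integrate, and use \eqref{eq:potential}. We get
$\int wf^2\leq C\sqrt\eta\int\sqrt w\,|f||\nabla f|$, and the
Cauchy--Schwarz inequality finishes the proof.
\end{proof}

We also need Simons' calculation for cones, in the form given to it by
Hong--Li--Wang \cite[Proposition~1.6]{HLW}.

\begin{lemma}\label{lem:cone}
Let $S\subset\R^{n+1}$ be a linear subspace with $\dim S<n$, and let
$F:\Sigma^n\to\R^{n+1}\setminus S$ be a proper, two-sided,
$\delta$-stable minimal immersion. If the position vector and all vectors
of $S$ are everywhere tangent to $\Sigma$, then $F$ is totally geodesic.
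\end{lemma}

\begin{proof}
By properness, the dilations and the translations along $S$ lift to
complete flows on $\Sigma$. They identify $\Sigma$ with the product of $S$
and the cone over a closed immersed minimal hypersurface $\Gamma^m$ of the
unit sphere of $S^\perp$, where $m=n-1-\dim S$. If $m\leq1$, then
$\Gamma$ is totally geodesic.

Let $m\geq2$ and suppose that $A_\Gamma\not\equiv0$. Product test
functions and the sharp radial Hardy inequality show that the first
eigenvalue $\mu$ of $-\Delta_\Gamma-\delta|A_\Gamma|^2$ is at least
$-(m-1)^2/4$. Put $\sigma=(|A_\Gamma|^2+\lambda)^{1/2}$. Since
$\delta\geq(m-2)/m$, the spherical version of \eqref{eq:simons} is
\[
 \Delta_\Gamma\sigma^\delta+\delta|A_\Gamma|^2\sigma^\delta
 \geq\delta m|A_\Gamma|^2\sigma^{\delta-2}.
\]
Testing with $\sigma^\delta$ and letting $\lambda\downarrow0$ gives
$\mu\leq-\delta m$. Thus
$\delta\leq(m-1)^2/(4m)\leq(n-2)^2/(4(n-1))$, contrary to
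\eqref{eq:range}.
\end{proof}

A \emph{blow-up sequence} is a sequence of immersions
\[
 X_j=\frac{X-y_j}{r_j},\qquad |y_j|\to\infty,\quad
 \frac{r_j}{|y_j|}\to0 .
\]
The preimage under $X_j$ of a fixed ball leaves every compact subset of
$M$, so it is eventually $\delta$-stable. By \eqref{eq:density}, a
subsequence converges to a stationary integral varifold; we then call the
subsequence \emph{convergent}. A point $z$ is \emph{singular} for
$(X_j)$ if, along a subsequence, there are $x_j\in M$ with
$X_j(x_j)\to z$ and $|A_j|(x_j)\to\infty$.

Over an open set $\mathcal O$ without singular points, a subsequence
converges smoothly to a proper minimal immersion
$F:\Sigma\to\mathcal O$, with $\Sigma$ possibly disconnected. This means
that there are embeddings $\varphi_j$ into $M$ of an exhaustion of
$\Sigma$, whose images eventually contain the preimage of any given
compact subset of $\mathcal O$, such that $X_j\circ\varphi_j\to F$
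locally smoothly. See \cite[Corollary~7.13]{Breuning} and the proof of
\cite[Lemma~3.4]{Ran}. The limit is two-sided and $\delta$-stable, and it
induces the limit varifold in $\mathcal O$.

\begin{lemma}\label{lem:catenoid}
No component of a smooth limit of a blow-up sequence is a catenoid.
\end{lemma}

\begin{proof}
Suppose otherwise. Identify the catenoid with $\R\times\Sph^{n-1}$, so
that the radius of $S_t=\{t\}\times\Sph^{n-1}$ is an increasing function
of $|t|$. Let $\ell=\langle X,e\rangle$, where $e$ is a unit vector
orthogonal to the axis. After passing to a subsequence, the sets
$\varphi_j([-2,2]\times\Sph^{n-1})$ are pairwise disjoint and
\begin{equation}\label{eq:flare}
 \max_{\varphi_j(S_{\pm2})}\ell>\max_{\varphi_j(S_{\pm1})}\ell .
\end{equation}
Let $T_j=\varphi_j((-1,1)\times\Sph^{n-1})$. Let $\xi_j$ be the closed
form on $M$ obtained by transporting $\chi(t)\,dt$ to $T_j$, where
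$\chi\in\Cc((-1,1))$ has integral one.

By Proposition~\ref{prop:cohomology}, there is a nontrivial relation
$\sum_{j\leq m}c_j\xi_j=dv$ with $v\in\Cc(M)$. The function $v$ is locally
constant on $M\setminus\bigcup_{j\leq m}T_j$ and changes by $c_j$ across
$T_j$. It is therefore nonzero on some component $U$ of this set, and $U$
is compact. The harmonic function $\ell$ attains its maximum over $U$ on
a boundary sphere $\varphi_j(S_{\pm1})$. But $U$ contains the
corresponding sphere $\varphi_j(S_{\pm2})$, which contradicts
\eqref{eq:flare}.
\end{proof}

\begin{proposition}\label{prop:curvature}
Under the assumptions of this section, $\sup_M|X||A|<\infty$.
\end{proposition}

\begin{proof}
Suppose that $|X(x_j)||A|(x_j)\to\infty$. Then $|X(x_j)|\to\infty$ by
properness. Take $y_j=X(x_j)$ and $r_j=(|y_j|/|A|(x_j))^{1/2}$. This is a
blow-up sequence for which the origin is singular. We show that no such
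sequence exists.

\smallskip
\emph{Step 1: a sequence of least density.} Let $\Theta\geq1$ be the
infimum of the density of the limit varifold at a singular point, taken
over all convergent blow-up sequences and their singular points. For each
$j$, choose a sequence and a singular point with density less than
$\Theta+1/j$. Translate that point to the origin, dilate by a large fixed
factor, and select a sufficiently late term. In this way we obtain a
blow-up sequence $X_j$ with
\begin{equation}\label{eq:least}
 \Vol(D_j(0))\leq\Bigl(\Theta+\frac1j\Bigr)\omega_nj^n,
 \qquad \sup_{D_{1/j}(0)}|A_j|\geq j .
\end{equation}
From now on, $D_s(z)$, $\psi$, $E$, and all integrals refer to the
rescaled immersion under consideration. Pass to a convergent subsequence,
keeping the original indices.

A \emph{derived sequence} is one of the form $Y_j=(X_j-z_j)/s_j$, where
$j$ runs through a subsequence and $z_j$ and $s_j>0$ are bounded. It is
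again a blow-up sequence. By monotonicity and \eqref{eq:least}, the
density ratio of $X_j$ in a ball with center $z$ and radius at most
$j-|z|$ does not exceed $(\Theta+1/j)(1-|z|/j)^{-n}$. So every density
ratio of a limit of a derived sequence is at most $\Theta$.

\smallskip
\emph{Step 2: if a convergent derived sequence $Y_j$ has a singular
point, then}
\begin{equation}\label{eq:vanishing}
 \int_{D_R(0)}|A_{Y_j}|^2\longrightarrow0\qquad\text{for every }R>0 .
\end{equation}
We may assume that the origin is singular. At a singular point the limit
varifold has density at least $\Theta$, so all its density ratios there
equal $\Theta$. The limit is thus a cone. Its points of density $\Theta$
form a linear subspace $S$, along which it is translation invariant
\cite{Simon}. All singular points lie in $S$.

Suppose that $\dim S<n$. By Lemma~\ref{lem:cone}, every smooth limit over
$\R^{n+1}\setminus S$ is totally geodesic, so the curvature tends to zero
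locally uniformly away from $S$. By \eqref{eq:density} and a covering
argument, the part of $D_R(0)$ mapped within distance $t<1$ of $S$ has
volume at most $C(R)t$. H\"older's inequality and \eqref{eq:higher} now
give \eqref{eq:vanishing}.

Suppose that $\dim S=n$. Then the limit is a multiple of the hyperplane
$S$. Let $e$ be a unit normal to $S$, and let $q=|e^T|^2\leq1$, where
$e^T$ is the part of $e$ tangent to $Y_j$. Varifold convergence gives
$\int_{D_{2R}(0)}q\to0$. Moreover,
\[
 \tfrac12\Delta q=(1-q)|A|^2-|Ae^T|^2\geq(1-2q)|A|^2 .
\]
Integrate against an ambient cutoff, whose Laplacian is bounded by
minimality:
\[
 \int_{D_R(0)}|A|^2\leq2\int_{D_{2R}(0)}q|A|^2+C(R)\int_{D_{2R}(0)}q .
\]
The right side tends to zero by H\"older's inequality and
\eqref{eq:higher}. This proves \eqref{eq:vanishing}. In particular,
\eqref{eq:vanishing} holds for $X_j$ itself.

\smallskip
\emph{Step 3: the diffuse part of the curvature.} Define
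\[
 \rho_j(x)=\max\{s\in(0,1]:|A_j|\leq1/s\text{ on }D_s(X_j(x))\},
\]
and, for $\eps>0$,
\[
 N_j^\eps=\{x\in D_{10}(0):\rho_j(x)|A_j|(x)\geq\eps\},\qquad
 V_j^\eps=|A_j|^2\chi_{D_{10}(0)\setminus N_j^\eps}.
\]
We claim that
\begin{equation}\label{eq:morrey}
 \lim_{\eps\downarrow0}\ \limsup_{j\to\infty}\
 \sup_{|z|\leq20,\ s\leq10}s^{2-n}\int_{D_s(z)}V_j^\eps=0 .
\end{equation}
Otherwise, along a subsequence there are $\eps_j\to0$, $z_j$, and $s_j$
for which the normalized integral is bounded below by a positive
constant. We may assume that $(X_j-z_j)/s_j$ is convergent. It violates
\eqref{eq:vanishing}, so it has no singular point. Hence
$|A_j|\leq C/s_j$ on $D_{2s_j}(z_j)$ for some $C\geq10$. On
$D_{s_j}(z_j)$ we then have $\rho_j\geq s_j/C$ and
$V_j^{\eps_j}\leq C^2\eps_j^2s_j^{-2}$. By \eqref{eq:density} the
normalized integral tends to zero, a contradiction.

Let $p=1+\alpha/4$, so that $2p<n$. For $|z|\leq20$, $s\leq10$, and large
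$j$, the Cauchy--Schwarz inequality and \eqref{eq:higher} give
\[
 s^{2p-n}\int_{D_s(z)}(V_j^\eps)^p
 \leq C\Bigl(s^{2-n}\int_{D_s(z)}V_j^\eps\Bigr)^{1/2}.
\]
As $V_j^\eps$ vanishes outside $D_{10}(0)$, these balls control the left
side for all $z$ and $s$. By \eqref{eq:morrey} and Lemma~\ref{lem:fp}, we
can fix $\eps>0$ such that, for all large $j$,
\begin{equation}\label{eq:diffuse}
 \int_MV_j^\eps f^2\leq\frac12\int_M|\nabla f|^2
\end{equation}
for every compactly supported Lipschitz $f$. Write $N_j=N_j^\eps$.

\smallskip
\emph{Step 4: the concentrated part of the curvature.} There is $c>0$
such that, for all large $j$ and all $x\in N_j$,
\begin{equation}\label{eq:defect-lower}
 \int_{D_{\rho_j(x)/10}(X_j(x))}E\geq c\,\rho_j(x)^{n-2-2\alpha}.
\end{equation}
If not, choose $x_j\in N_j$, along a subsequence, for which the
scale-invariant ratio tends to zero. Consider a convergent subsequence of
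$(X_j-X_j(x_j))/\rho_j(x_j)$. Its curvature is at most one over the unit
ball and at least $\eps$ at $x_j$. Interior estimates for minimal graphs
then bound $\int_{D_1(0)}|A|^2$ from below. By Step~2 there is no singular
point, and a subsequence converges smoothly to a proper immersion into
$\R^{n+1}$.

The component containing the limit of $x_j$ is complete and nonflat, and
near that point
\[
 4|A|^2|\nabla A|^2=\bigl(1+\tfrac2n\bigr)\bigl|\nabla|A|^2\bigr|^2 .
\]
By analyticity this holds on the whole component. Tam--Zhou
\cite[Theorem~3.1]{TZ} proved that a complete nonflat minimal
hypersurface of dimension $n\geq3$ with equality in Simons' inequality
wherever $A\neq0$ is a catenoid. This contradicts
Lemma~\ref{lem:catenoid} and proves \eqref{eq:defect-lower}.

For the rest of the proof, $j$ is large, $|z|\leq1$, $0<s\leq1$, and
$D_s=D_s(z)$. Constants are independent of $j$, $z$, and $s$. We claim
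that
\begin{equation}\label{eq:concentrated}
 \int_{N_j\cap D_{2s}}|A|^2\psi^2\leq Cs^{-2}\int_{D_{4s}}\psi^2 .
\end{equation}
Where $\rho_j\geq s$ we have $|A|^2\leq s^{-2}$, which suffices. Among the
other points of $N_j\cap D_{2s}$, the Vitali lemma selects points $x_i$,
with $t_i=\rho_j(x_i)$, such that the sets $D_{t_i/10}(X_j(x_i))$ are
disjoint and the sets $D_{t_i/2}(X_j(x_i))$ cover all these points. The
smaller sets lie in $D_{3s}$, and $|A|\leq1/t_i$ on the larger ones. The
remaining contribution is therefore at most
\[
 C\sum_it_i^{n-2-2\alpha}\leq C\int_{D_{3s}}E
\]
by \eqref{eq:density} and \eqref{eq:defect-lower}. Now \eqref{eq:defect}
gives \eqref{eq:concentrated}.

\smallskip
\emph{Step 5: propagation of smallness.} Let $\phi$ be a cutoff between
$D_s$ and $D_{2s}$, and put $f=\psi_\lambda\phi$. By \eqref{eq:product}
and $L\psi_\lambda\geq0$,
\[
 \int_M|\nabla f|^2\leq\int_M\psi_\lambda^2|\nabla\phi|^2
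 +\alpha\int_MV_j^\eps f^2+\alpha\int_{N_j}|A|^2f^2 .
\]
Absorb the middle term by \eqref{eq:diffuse}, and apply
\eqref{eq:concentrated}. We find
\[
 \limsup_{\lambda\downarrow0}\int_M|\nabla f|^2
 \leq Cs^{-2}\int_{D_{4s}}\psi^2 .
\]
Set $m(s)=(s^{-n}\int_{D_s}\psi^2)^{1/2}$ and $e(s)=s^\alpha m(s)$; the
latter is scale invariant. With $2^*=2n/(n-2)$, the Sobolev inequality
and stability give
\begin{equation}\label{eq:reverse}
 \Bigl(s^{-n}\int_{D_s}\psi^{2^*}\Bigr)^{1/2^*}\leq Cm(4s),
 \qquad
 s^{-n}\int_{D_s}(s|A|)^{2+2\alpha}\leq Ce(4s)^2 .
\end{equation}
Interpolate $L^2$ between $L^1$ and $L^{2^*}$. The first estimate and
Young's inequality yield
\begin{equation}\label{eq:interpolation}
 m(t)\leq\frac12m(4t)+Ct^{-n}\int_{D_t}\psi\qquad(0<t\leq1).
\end{equation}

On a minimal submanifold, the mean value formula for a smooth function
$v\geq0$ gives
\[
 \frac d{dt}\Bigl(t^{-n}\int_{D_t}v\Bigr)
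 \geq\frac1{2t^{n+1}}\int_{D_t}\bigl(t^2-|X_j-z|^2\bigr)\Delta v .
\]
Apply it to $\psi_\lambda$, use
$\Delta\psi_\lambda\geq-\alpha|A|^2\psi_\lambda$, and let
$\lambda\downarrow0$. For $t\leq s$ we obtain
\begin{equation}\label{eq:mean-value}
 \begin{split}
 t^{-n}\int_{D_t}\psi
 &\leq s^{-n}\int_{D_s}\psi+t^{2-n}\int_{D_s}|A|^{2+\alpha}\\
 &\leq Cm(4s)\Bigl(1+(s/t)^{n-2}e(4s)^{1/(1+\alpha)}\Bigr).
 \end{split}
\end{equation}
The last line uses H\"older's inequality and the second estimate in
\eqref{eq:reverse}.

Let $\vartheta$ be a negative power of four, and assume that
$e(4s)^{1/(1+\alpha)}\leq\vartheta^{n-2}$. By \eqref{eq:interpolation}
and \eqref{eq:mean-value}, $m(t)\leq\frac12m(4t)+Cm(4s)$ for
$t=s,s/4,\dots,\vartheta s$. Hence $m(\vartheta s)\leq C_1m(4s)$, with
$C_1$ independent of $\vartheta$. Fix $\vartheta$ so that
$C_1(\vartheta/4)^\alpha\leq1$. We have shown that
\[
 e(4s)\leq\vartheta^{(n-2)(1+\alpha)}
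 \quad\Longrightarrow\quad e(\vartheta s)\leq e(4s).
\]
By \eqref{eq:vanishing} for $X_j$, the quantity $e(4)$ tends to zero as
$j\to\infty$, uniformly in $|z|\leq1$. Iterate the implication, and
compare intermediate radii with the next larger one. It follows that
\begin{equation}\label{eq:all-scales}
 \sup_{|z|\leq1,\ 0<s\leq1}s^{2\alpha-n}\int_{D_s(z)}|A_j|^{2\alpha}
 \longrightarrow0 .
\end{equation}

Finally, let $x_j$ maximize $(1-|X_j|)|A_j|$ on $\{|X_j|\leq1\}$, and put
$s_j=1/|A_j|(x_j)$. The maximum tends to infinity by \eqref{eq:least}.
Thus $s_j\to0$, and $|A_j|\leq2/s_j$ on $D_{s_j}(X_j(x_j))$ for large $j$.
By interior estimates, the expression in \eqref{eq:all-scales} is at
least $c(n)>0$ for $z=X_j(x_j)$ and $s=s_j$. This is the desired
contradiction.
\end{proof}

\section{Finite index and total curvature}

If $\ind_\delta(M)<\infty$, then $M$ is $\delta$-stable outside a compact
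set, since there cannot be infinitely many disjointly supported functions
with $Q_\delta<0$.

\begin{proof}[Proof of the equivalence in Theorem~\ref{thm:growth}]
Suppose that $M$ has finite $\delta$-index and Euclidean volume growth.
Then Section~3 applies. We first show that
\begin{equation}\label{eq:decay}
 |X||A|\longrightarrow0\qquad\text{at infinity}.
\end{equation}
Let $x_j\to\infty$. By Proposition~\ref{prop:curvature} and
\eqref{eq:density}, a subsequence of $X/|X(x_j)|$ converges smoothly over
$\R^{n+1}\setminus\{0\}$ to a proper, two-sided, $\delta$-stable minimal
immersion. The monotonicity formula shows that its position vector is
tangent. By Lemma~\ref{lem:cone} with $S=\{0\}$, it is totally geodesic.
So $|X(x_j)||A|(x_j)\to0$ along the subsequence, which proves
\eqref{eq:decay}.

The Hardy inequality
$\frac{(n-2)^2}4\int_M|X|^{-2}f^2\leq\int_M|\nabla f|^2$ of
\cite{Carron} and \eqref{eq:decay} show that $M$ is $(n/2)$-stable outside
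a compact set. Put $\gamma=(n-2)/2\geq\alpha$, and apply
\eqref{eq:product} with $\tau=\gamma+1$ and
$f=(|A|^2+\lambda)^{\gamma/2}$. By \eqref{eq:simons}, letting
$\lambda\downarrow0$ gives
\[
 \int_M|A|^n\phi^2\leq\int_M|A|^{n-2}|\nabla\phi|^2
\]
for $\phi$ supported outside that compact set. Take $\phi$ to be the
product of a fixed inner cutoff and a cutoff between $D_R(0)$ and
$D_{2R}(0)$. By \eqref{eq:density} and \eqref{eq:decay}, the right side
stays bounded as $R\to\infty$. Hence $\int_M|A|^n<\infty$.

Conversely, suppose that $\int_M|A|^n<\infty$. Then $M$ has Euclidean
volume growth by Anderson's theorem \cite{And}. The Sobolev inequality
implies the Cwikel--Lieb--Rozenblum bound \cite[Theorem~2.1]{FLS}, so, as
observed in \cite[Section~3]{Ran},
\begin{equation}\label{eq:clr}
 \ind_\tau(M)\leq C_n\tau^{n/2}\int_M|A|^n<\infty\qquad(\tau>0).
\end{equation}
This completes the proof.
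\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
For $n=3,4$, every $\delta\geq\alpha$ satisfies \eqref{eq:range}. If i)
holds, then $M$ is $\alpha$-stable outside a compact set, and it has
Euclidean volume growth by Proposition~\ref{prop:volume}. The equivalence
just proved gives iii). Taking $\delta=1$ shows that ii) implies iii) as
well. By \eqref{eq:clr}, iii) implies that every $\tau$-index is finite,
and in particular i) and ii). Properness, \eqref{eq:density}, and
\eqref{eq:decay} were obtained along the way.
\end{proof}

\section{Examples below the threshold}

Write points of $\R^{n+1}$ as $(x',x_{n+1})$, and let $\mathcal C$ be the
catenoid with vertical axis and waist radius one. It is $\alpha$-stable
and has Morse index one \cite{TZ}.

We use two families $M_\eps$ of connected, properly embedded, singly
periodic minimal hypersurfaces. For $n\geq3$, the Riemann-type
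hypersurfaces of Kaabachi--Pacard \cite{KP} consist of infinitely many
nearly horizontal sheets, with consecutive sheets joined by one small
neck. For $n\geq4$, the Scherk-type hypersurfaces of Pacard
\cite[Theorem~1, with $m=1$]{Pac}, lifted to $\R^{n+1}$, consist of two
nearly horizontal sheets joined by a row of small necks.

Both families are constructed by matching perturbed truncated catenoids
with graphs whose slope tends uniformly to zero as $\eps\to0$. Dilate
$M_\eps$ so that the necks have unit size. We need only the following
features of the constructions. Given $\eta\in(0,1)$, there is $R\geq2$
such that, for each fixed $T>4R$ and all sufficiently small $\eps$:
\begin{enumerate}
 \item[(a)] $M_\eps$ contains disjoint compact necks $\mathcal N_k$,
 $k\in\mathbb Z$, with horizontal centers $p_k\in\R^n$ at mutual distance
 greater than $2T$. They are translates of one hypersurface, which
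 converges smoothly to $\mathcal C\cap\{|x'|\leq T\}$ as $\eps\to0$.
 \item[(b)] Removing the sets $\mathcal N_k\cap\{|x'-p_k|<R\}$ leaves a
 disjoint union $G$ of graphs of slope at most $\eta$. Each is defined
 over $\{d\geq R\}\subset\R^n$, where $d=\dist(\cdot,Z)$ and $Z$ is the set
 of centers of the necks attached to it. In the first family $Z$ has two
 points, and in the second $Z$ lies on a line.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Fix $\delta<\delta'<\alpha$. In this proof, $C$ depends only on $n$.

The inequality $\int_{\R^n}d^{-2}f^2\leq C\int_{\R^n}|\nabla f|^2$ holds
for both kinds of set $Z$. For two points, add the Hardy inequalities
centered at them. For a subset of a line, apply the Hardy inequality on
the orthogonal hyperplanes, which have dimension $n-1\geq3$. A function
on $\{d\geq R\}$ extends across each removed ball, with Dirichlet energy
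in the ball at most $C$ times its energy in the surrounding annulus of
outer radius $2R$. The constant is independent of $R$ by scaling, and the
annuli are disjoint. Since the graphs have slope at most one, summation
over them gives
\begin{equation}\label{eq:sheet-hardy}
 \int_Gd^{-2}f^2\leq C\int_G|\nabla f|^2,\qquad f\in\Cc(M_\eps).
\end{equation}
Interior estimates for the minimal surface equation on balls of radius
$d/2$ give
\begin{equation}\label{eq:sheet-curvature}
 |A|\leq C\eta/d\qquad\text{on }G\cap\{d\geq2R\}.
\end{equation}

Take $T\geq4Re^{1/\eta}$, large enough that
$\mathcal C\cap\{|x'|<T\}$ is unstable. On $\mathcal N_k$, choose a
logarithmic cutoff $\chi_k$ which equals one for $|x'-p_k|\leq2R$,
vanishes for $|x'-p_k|\geq T/2$, and satisfies
$|\nabla\chi_k|\leq\eta/d$ in between. The curvature of $\mathcal C$
vanishes nowhere. By (a), the metric and the function $|A|^2$ on
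$\mathcal N_k$ therefore differ from those of the truncated catenoid by
factors tending to one. For small $\eps$, the interior of every neck is
thus $\delta'$-stable, and it is unstable in the usual sense.

Let $f\in\Cc(M_\eps)$. By \eqref{eq:sheet-hardy},
\[
 \delta'\sum_k\int|A|^2(\chi_kf)^2\leq\sum_k\int|\nabla(\chi_kf)|^2
 \leq(1+C\eta)^2\int|\nabla f|^2 .
\]
Outside the sets $\{\chi_k=1\}$, use \eqref{eq:sheet-curvature} and
\eqref{eq:sheet-hardy}. Altogether,
\[
 \delta\int|A|^2f^2\leq
 \Bigl(\frac{\delta}{\delta'}(1+C\eta)^2+C\eta^2\Bigr)\int|\nabla f|^2 .
\]
Choose $\eta$ so that the coefficient is at most one, and then choose
$R$, $T$, and $\eps$ in this order. The resulting hypersurface is
$\delta$-stable. It contains infinitely many disjoint congruent unstable
necks, so its Morse index and total curvature are infinite. In the second
family there are only two graphs, and a ball of large radius $r$ meets
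$O(r)$ necks. That family therefore has Euclidean volume growth.
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:growth}]
Let $n\geq4$. Theorem~\ref{thm:examples} covers $\delta<\alpha$. The
remaining case is $\alpha\leq\delta\leq(n-2)^2/(4(n-1))$, which requires
$n\geq6$. By \cite{ABPRS}, there is a complete embedded
$O(3)\times O(n-2)$-invariant minimal hypersurface
$M\subset\R^{n+1}\setminus\{0\}$ whose only end is asymptotic to the
minimal cone over $\Sph^2\times\Sph^{n-3}$. The cone is a hyperbolic rest
point of the associated planar system, so the convergence is exponential
in $t=\log|X|$. In particular, $|X|^2|A|^2=n-1+O(e^{-ct})$ for some $c>0$.
Thus $M$ has Euclidean volume growth and infinite total curvature.

The end is asymptotically cylindrical for $\tg=|X|^{-2}g$, and the
potential in \eqref{eq:conformal} satisfies
\[
 P_\delta\leq\delta|X|^2|A|^2-\frac{(n-2)^2}{4}\leq Ce^{-ct}.
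\]
The one-dimensional Hardy inequality in $t$ shows that $M$ is
$\delta$-stable outside a compact set. Hence
$\Delta v+\delta|A|^2v=0$ has a positive solution outside a compact set.
By Devyver's theorem \cite{Dev}, this is equivalent to
$\ind_\delta(M)<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABPRS}
H. Alencar, A. Barros, O. Palmas, J. G. Reyes, and W. Santos,
\emph{$O(m)\times O(n)$-invariant minimal hypersurfaces in $\R^{m+n}$},
Ann. Global Anal. Geom. \textbf{27} (2005), 179--199.

\bibitem{And}
M. T. Anderson,
\emph{The compactification of a minimal submanifold in Euclidean space by
the Gauss map}, IH\'ES preprint (1984).

\bibitem{AX}
G. Antonelli and K. Xu,
\emph{New spectral Bishop--Gromov and Bonnet--Myers theorems and
applications to isoperimetry}, J. Eur. Math. Soc., to appear;
arXiv:2405.08918.

\bibitem{Breuning}
P. Breuning,
\emph{Immersions with bounded second fundamental form},
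arXiv:1201.4562, version 1.

\bibitem{Carron}
G. Carron,
\emph{In\'egalit\'es de Hardy sur les vari\'et\'es riemanniennes
non-compactes}, J. Math. Pures Appl. \textbf{76} (1997), 883--891.

\bibitem{CMMR}
G. Catino, L. Mari, P. Mastrolia, and A. Roncoroni,
\emph{Criticality, splitting theorems under spectral Ricci bounds and the
topology of stable minimal hypersurfaces}, preprint, arXiv:2412.12631.

\bibitem{CZ}
X. Cheng and D. Zhou,
\emph{Manifolds with weighted Poincar\'e inequality and uniqueness of
minimal hypersurfaces}, Comm. Anal. Geom. \textbf{17} (2009), 139--154.

\bibitem{CF}
F. Chiarenza and M. Frasca,
\emph{A remark on a paper by C. Fefferman},
Proc. Amer. Math. Soc. \textbf{108} (1990), 407--409.

\bibitem{CLA}
O. Chodosh and C. Li,
\emph{Stable anisotropic minimal hypersurfaces in $\R^4$},
Forum Math. Pi \textbf{11} (2023), paper no.~e3.

\bibitem{CLsoap}
O. Chodosh and C. Li,
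\emph{Generalized soap bubbles and the topology of manifolds with
positive scalar curvature}, Ann. of Math. (2) \textbf{199} (2024),
707--740.

\bibitem{CL}
O. Chodosh and C. Li,
\emph{Stable minimal hypersurfaces in $\R^4$},
Acta Math. \textbf{233} (2024), 1--31.

\bibitem{CLMS}
O. Chodosh, C. Li, P. Minter, and D. Stryker,
\emph{Stable minimal hypersurfaces in $\R^5$},
Ann. of Math. (2) \textbf{204} (2026), 423--453.

\bibitem{Dev}
B. Devyver,
\emph{On the finiteness of the Morse index for Schr\"odinger operators},
Manuscripta Math. \textbf{139} (2012), 249--271.

\bibitem{Fef}
C. Fefferman,
\emph{The uncertainty principle},
Bull. Amer. Math. Soc. (N.S.) \textbf{9} (1983), 129--206.

\bibitem{FCS}
D. Fischer-Colbrie and R. Schoen,
\emph{The structure of complete stable minimal surfaces in $3$-manifolds
of non-negative scalar curvature},
Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

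\bibitem{FS}
E. Florit-Simon,
\emph{Equivalence of intrinsic and extrinsic area bounds for minimal
surfaces}, preprint (2026), arXiv:2605.06468.

\bibitem{FLS}
R. L. Frank, E. H. Lieb, and R. Seiringer,
\emph{Equivalence of Sobolev inequalities and Lieb--Thirring
inequalities}, in \emph{XVIth International Congress on Mathematical
Physics}, World Scientific, 2010, pp.~523--535.

\bibitem{Fu}
H.-P. Fu,
\emph{The structure of $\delta$-stable minimal hypersurfaces in
$\R^{n+1}$}, Hokkaido Math. J. \textbf{40} (2011), 103--110.

\bibitem{HLW}
H. Hong, H. Li, and G. Wang,
\emph{On $\delta$-stable minimal hypersurfaces in $\R^{n+1}$},
preprint (2024), arXiv:2407.03222.

\bibitem{HW}
H. Hong and G. Wang,
\emph{Spectral splitting theorem and ends of minimal hypersurfaces},
preprint (2026), arXiv:2605.14931.

\bibitem{KP}
S. Kaabachi and F. Pacard,
\emph{Riemann minimal surfaces in higher dimensions},
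J. Inst. Math. Jussieu \textbf{6} (2007), 613--637; arXiv:math/0603662.

\bibitem{LW}
P. Li and J. Wang,
\emph{Minimal hypersurfaces with finite index},
Math. Res. Lett. \textbf{9} (2002), 95--103.

\bibitem{MP}
S. Mannella and M. Pozzetta,
\emph{Sharp warped product spectral splitting and applications},
preprint (2026), arXiv:2612.02254.

\bibitem{Mazet}
L. Mazet,
\emph{Stable minimal hypersurfaces in $\R^6$},
preprint (2024), arXiv:2405.14676.

\bibitem{MS}
J. H. Michael and L. M. Simon,
\emph{Sobolev and mean-value inequalities on generalized submanifolds of
$\R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem{Pac}
F. Pacard,
\emph{Higher dimensional Scherk's hypersurfaces},
J. Math. Pures Appl. \textbf{81} (2002), 241--258; arXiv:math/0109131.

\bibitem{Ran}
M. Ranieri,
\emph{Minimal hypersurfaces of finite $\delta$-index in $\R^4$ and
$\R^5$}, preprint (2026), arXiv:2609.14317.

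\bibitem{SSY}
R. Schoen, L. Simon, and S.-T. Yau,
\emph{Curvature estimates for minimal hypersurfaces},
Acta Math. \textbf{134} (1975), 275--288.

\bibitem{Schwarz}
G. Schwarz,
\emph{Hodge decomposition: a method for solving boundary value problems},
Lecture Notes in Math., vol.~1607, Springer, 1995.

\bibitem{Simon}
L. Simon,
\emph{Lectures on geometric measure theory},
Proc. Centre Math. Anal. Austral. Nat. Univ., vol.~3, 1983.

\bibitem{TZ}
L.-F. Tam and D. Zhou,
\emph{Stability properties for the higher dimensional catenoid in
$\R^{n+1}$}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3451--3461.

\bibitem{Tysk}
J. Tysk,
\emph{Finiteness of index and total scalar curvature for minimal
hypersurfaces}, Proc. Amer. Math. Soc. \textbf{105} (1989), 429--435.

\end{thebibliography}
\end{document}
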